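# Clustering Uncertain Graphs Almost Optimally with O(k) Centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an uncertain graph every edge is present independently with a given probability. The Minimum Connection Probability (MCP) problem asks for $k$ centers that maximize the smallest probability with which a node is connected to its own center. If the optimum is $p$, the known polynomial-time algorithms achieve about $p^2$ with $k$ centers, or almost $p$ with $O(k\log n)$ centers. We show that $O(k\log^2(1/\varepsilon))$ centers suffice to achieve $p-\varepsilon$ in randomized polynomial time, on every undirected graph and for every $k$. No such guarantee is possible for $k$-center in general metrics. The result is close to optimal: with $k$ centers it is NP-hard to beat $p^2$, at every value of $p$, and achieving $p-\varepsilon$ requires $\Omega(k\log(1/\varepsilon))$ centers. The algorithm rests on a structure theorem for bond percolation. If every node reaches a set $R$ with probability at least $\varepsilon$, then, up to error $\varepsilon$, there are only $|R|\exp(O(\log^2(1/\varepsilon)))$ different vectors of connection probabilities from a node to the members of $R$.

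## 1 Introduction

The links of a protein interaction network, a social network or a communication network are often known only with some confidence. The standard model for such data is the *uncertain graph* $\mathcal G=(V,E,p)$, a distribution over *possible worlds* in which each edge $e$ is present independently with probability $p(e)$. A natural measure of similarity between two nodes is the probability $\tau(u,v)$ that they are connected.

Ceccarello, Fantozzi, Pietracaprina, Pucci and Vandin [6] introduced two clustering problems for this measure. In both, one chooses $k$ centers and assigns each node to one of them. The MCP problem maximizes the minimum connection probability of a node to its center, and the ACP problem maximizes the average. They showed that $\ln(1/\tau)$ satisfies the triangle inequality, so that MCP is a metric $k$-center problem. The factor 2 lost by metric algorithms then becomes a squaring of the optimum: if a clustering of value $0.3$ exists, only $0.09$ is guaranteed. They asked for better guarantees and for inapproximability results.

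We show that connection probabilities have much more structure than a metric, and that this structure removes the squaring at the price of a constant factor in the number of centers.

### 1.1 Related work

Write $p_{\rm opt}(k)$ for the optimum of MCP. In [6], MCP is proved NP-hard, and a clustering of value almost $p_{\rm opt}(k)^2$ is computed by sampling possible worlds. Han [15] (see also Han et al. [16]) proved that ACP is NP-hard and approximated it within $1-1/e-\varepsilon$. For MCP he excluded any constant ratio with $k$ centers, and obtained $(1-\gamma)p_{\rm opt}(k)$ with $O(k\log(n/\gamma))$ centers. He also showed that a logarithmic factor in the number of centers is needed to reach $p_{\rm opt}(k)$ exactly. To our knowledge these are the best previous bounds. Feng, Fu and Guo [11] recently gave an FPRAS for $\tau(u,v)$, but the difficulty of clustering persists even when $\tau$ is known exactly.

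For $k$-center in a general metric, improving on the factor 2 in polynomial time requires $(1-o(1))k\ln n$ centers unless $\mathrm P=\mathrm{NP}$. Indeed, with distances 1 and 2 the problem is Dominating Set [9, 10]. Removing the factor $\log n$ therefore needs more than the triangle inequality.

Our tools come from percolation theory. We use an inequality conjectured by Kozma and Nitzan [19] and proved in 2026; see [4, 14, 18] for proofs and for its history. We also adapt the martingale argument of Aizenman, Kesten and Newman [2] and the random marking, or ghost field, of [1]. Gladkov [13] proved three-point inequalities in the spirit of our Theorem 2. The expansion in Section 3.3 is a familiar one for one-dependent sequences [5]. Our rounding follows the repeated sampling schemes for geometric set cover of Varadarajan [21] and Chan et al. [7].

### 1.2 Our contribution

We prove the following for arbitrary undirected uncertain graphs.

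- **Algorithm (Theorem 7).** In time polynomial in the input size and $1/\varepsilon$, one can find, with high probability, a clustering with $O(k\log^2(1/\varepsilon))$ centers and minimum connection probability at least $p_{\rm opt}(k)-\varepsilon$.
- **Structure (Theorem 5).** If every node is connected to $R$ with probability at least $\varepsilon$, the nodes fall into $|R|\exp(O(\log^2(1/\varepsilon)))$ classes, within which the *profiles* $(\tau(v,a))_{a\in R}$ agree up to $\varepsilon$ in every coordinate.
- **Hardness (Theorem 3).** With $k$ centers, the guarantee $p_{\rm opt}(k)^2$ is optimal at every value of the optimum. For error $\varepsilon$, a factor $(1-o(1))\ln(1/\varepsilon)$ in the number of centers is necessary. For ACP, the ratio $1-1/e$ is optimal.

The structure theorem is the main work. Its bound is linear in $|R|$ and independent of the size of the graph. To prove it, we call two nodes twins if they are rarely connected to $R$ without being connected to each other. We show that being twins is approximately transitive, and that each neighborhood of twins avoiding $R$ contributes noticeably to the variance of the number of components that meet $R$. That variance is at most $2|R|$, so few such neighborhoods cover the graph. Repeating this at $O(\log(1/\varepsilon))$ scales expresses every connection event as a chain of events that are almost independent unless they are consecutive. Such a chain is described by few parameters.

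Section 2 contains the definitions, two new inequalities and the hardness results. Section 3 proves the structure theorem. Section 4 presents the algorithm with an oracle for the connection probabilities, and Section 5 replaces the oracle by sampling. Section 6 concludes.

## 2 Preliminaries

Let $\mathcal G$ be undirected with $n$ nodes, and let $\omega\in\{0,1\}^E$ be a random possible world. We write $u\sim v$ if $u$ and $v$ are connected in $\omega$, so that $\tau(u,v)=\Pr(u\sim v)$. For sets, $X\sim Y$ means that some node of $X$ is connected to some node of $Y$. The words "in $B$" require all nodes of the connecting path to lie in $B$. The node set of the component of $y$ is $C(y)$.

A *$k$-clustering* is a partition of $V$ into $k$ clusters, each containing a center. Its value $\text{min-prob}$ is the minimum over all nodes of the connection probability to their own center, and $p_{\rm opt}(k)$ is the largest such value.

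For $R\subseteq V$, let $\kappa_R$ be the number of components that meet $R$. It is a decreasing function of $\omega$, and

$$\kappa_{R\cup\{y\}}=\kappa_R+\mathbf 1\{y\not\sim R\}. \tag{1}$$

We use three known inequalities, valid for all edge probabilities in $[0,1]$.

- *Harris* [17]. Two increasing functions of $\omega$, or two decreasing ones, have nonnegative covariance.
- *Van den Berg–Kesten* [3]. The probability that two increasing events are witnessed by disjoint sets of present edges is at most the product of their probabilities.
- *Kozma–Nitzan* [18, Corollary 1]; see also [4, 14]. For a node $y$ and sets $Y\ne\emptyset$ and $T$, we have $\Pr(y\sim Y,\ y\sim T)\ge\Pr(y\sim Y)\min_{x\in Y}\Pr(x\sim T)$.

The last inequality implies

$$\Pr(y\sim Y,\ y\not\sim T)\le 1-\min_{x\in Y}\Pr(x\sim T). \tag{2}$$

As observed by Newman [20], Harris' inequality applied to the pairs $(f'\pm f,\ g'\pm g)$ gives

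$$|\mathrm{Cov}(f,g)|\le \mathrm{Cov}(f',g')\quad\text{whenever } f'\pm f \text{ and } g'\pm g \text{ are decreasing.} \tag{3}$$

To *explore from $y$*, start with $K=\{y\}$. Repeatedly reveal the first unrevealed edge, in a fixed order, that has exactly one end in $K$, and add its *outer end* to $K$ if the edge is present. The process stops with $K=C(y)$. Let $e_i$ be the $i$-th revealed edge and let $p_i=p(e_i)$. For a function $g$, let $\Delta_i g$ be the expected change in $g$ when $e_i$ is switched from absent to present, given the first $i-1$ outcomes. If $f$ is determined by $C(y)$, then $f-\mathbb Ef=\sum_i(\omega_{e_i}-p_i)\Delta_if$. By orthogonality of martingale differences,

$$\mathrm{Cov}(f,g)=\mathbb E\sum_i p_i(1-p_i)\,\Delta_if\,\Delta_ig . \tag{4}$$

Our first inequality bounds the fluctuations of $\kappa_R$ regardless of the number of nodes outside $R$.

**Theorem 1.** *For every $R\subseteq V$, $\mathrm{Var}(\kappa_R)\le 2|R|$.*

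*Proof.* Let $f=\mathbf 1\{y\not\sim R\}$. We show that $\mathrm{Cov}(f,\kappa_R)\le 2/e$. By (1), adding a node to $R$ then increases the variance by at most $4/e+1/4<2$.

Explore from $y$. Fix a step $i$ and the earlier outcomes, and let $u$ be the outer end of $e_i$. Let $\Pr'$ be the product measure conditioned on these outcomes and on the absence of $e_i$. Put

$$a=\Pr{}'(y\not\sim R),\qquad d=-\Delta_if=\Pr{}'(y\not\sim R,\ u\sim R).$$

Let $\varphi(X)=\Pr'(u\sim R\text{ in }V\setminus X)$, which is decreasing in $X$. Inserting $e_i$ lowers $\kappa_R$ by at most one, and only if $u\sim R$ and $u\not\sim y$. Conditioning on $C(y)$ and using Harris' inequality, we get

$$0\le-\Delta_i\kappa_R\le\mathbb E'\varphi(C(y)),\qquad d=\mathbb E'[f\,\varphi(C(y))]\ge a\,\mathbb E'\varphi(C(y)).$$

Hence the $i$-th term of (4) is at most $p_i(1-p_i)d^2/a$, and it vanishes if $a=0$.

Let $f_i$ be the conditional expectation of $f$ after step $i$. It equals $a-d$ with probability $p_i$, and $a$ otherwise. The function $\Phi(x)=x\ln x$ has $\Phi''\ge 1/a$ on $(0,a]$. So step $i$ increases $\Phi(f_i)$ by at least $p_i(1-p_i)d^2/(2a)$ in expectation. Summing over the steps,

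$$\mathrm{Cov}(f,\kappa_R)\le 2\big(\mathbb E\Phi(f)-\Phi(\mathbb Ef)\big)=-2\Phi(\mathbb Ef)\le 2/e. \qquad\square$$

We measure how far two nodes are from being twins by

$$t_R(u,v)=\Pr(u\sim R,\ v\sim R,\ u\not\sim v).$$

This quantity satisfies a weak triangle inequality.

**Theorem 2.** *For all nodes $u,v,y$,*

$$t_R(u,v)^2\,\Pr(y\sim R)\le 15\,\big(t_R(u,y)+t_R(v,y)\big).$$

*Proof.* Let $A$ be the event defining $t=t_R(u,v)$. Let $f=\mathbf 1\{y\sim R\}$, $\theta=\mathbb Ef$ and $s=\Pr(A,\ y\sim R)$. On $A$ the node $y$ is separated from $u$ or from $v$, so $s\le t_R(u,y)+t_R(v,y)$.

Explore from $y$, and note that $\Delta_if\ge0$. For a node $w$ define

$$Z_w=\mathbf 1\{y\not\sim w\}\sum_{i:\ e_i\text{ touches }C(w)}p_i\,\Delta_if .$$

We claim that $\mathbb EZ_w^2\le4\theta$. Condition on $C(w)=Y$, where $y\notin Y$. The edges leaving $Y$ are absent, and the edges not touching $Y$ keep their product distribution. Hence

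$$M=\sum_{i:\ e_i\text{ does not touch }Y}(\omega_{e_i}-p_i)\Delta_if$$

is a sum of martingale differences under the conditional distribution. Averaging over $Y$ gives

$$\mathbb E[M^2\,\mathbf 1\{y\not\sim w\}]\le\mathbb E\sum_ip_i(1-p_i)(\Delta_if)^2=\mathrm{Var}(f)\le\theta.$$

On $\{y\not\sim w\}$ we have $Z_w=M-(f-\theta)$, and the claim follows.

Inserting $e_i$ destroys $A$ only if $e_i$ joins $C(u)$ to $C(v)$. Thus $-(1-p_i)\Delta_i\mathbf 1_A$ is at most the conditional probability that $A$ holds and $e_i$ joins these two components. One end of $e_i$ lies in $C(y)$, so (4) and Cauchy–Schwarz give

$$\theta t-s=-\mathrm{Cov}(f,\mathbf 1_A)\le\mathbb E\big[\mathbf 1_A\big(\mathbf 1\{y\sim u\}Z_v+\mathbf 1\{y\sim v\}Z_u\big)\big]\le2\sqrt{2\theta s}.$$

Since $s\le\theta$, we obtain $\theta t\le(1+2\sqrt2)\sqrt{\theta s}$, and so $\theta t^2\le15s$. $\square$

We close the section with the limits of approximation. The reductions are elementary, and the first two refine the use of Dominating Set in [15].

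**Theorem 3.**

*(a) For every rational $q\in(0,1)$ and every $0<\varepsilon<q-q^2$, it is NP-hard to distinguish $p_{\rm opt}(k)\ge q$ from $p_{\rm opt}(k)\le q^2+\varepsilon$.*

*(b) There is a constant $c_0$ such that, for every sufficiently small fixed $\varepsilon$, no randomized polynomial-time algorithm achieves $p_{\rm opt}(k)-\varepsilon$ with at most $k(\ln\frac1\varepsilon-c_0\ln\ln\frac1\varepsilon)$ centers, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*(c) For every $\varepsilon>0$, it is NP-hard to approximate ACP within $1-1/e+\varepsilon$.*

*Proof.* (a) Dominating Set is NP-hard in graphs of maximum degree 3 [12]. Subdividing an edge with three new nodes raises the domination number by exactly one. The problem therefore stays hard when each edge is subdivided with $3L$ nodes, for any constant $L$. Give all edges probability $q$. A dominating set of size $k$ yields value at least $q$.

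Two distinct nonadjacent nodes are joined by at most one path of length at most $3L$, and by at most $6\cdot2^{\ell/(3L)}$ paths of any length $\ell$. Their connection probability is at most $q^2+6\sum_{\ell>3L}(2^{1/(3L)}q)^\ell$, which is at most $q^2+\varepsilon$ for large $L$. This bounds the value of any set of centers that is not dominating.

(b) For large $\Delta$, Dominating Set in graphs of maximum degree $\Delta$ is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$ [8]. Take $\Delta=\lfloor1/(9\varepsilon)\rfloor$ and give all edges probability $q=1/(4\Delta)$. Distinct nonadjacent nodes have connection probability at most $\sum_{\ell\ge2}\Delta^{\ell-1}q^\ell\le q/2<q-\varepsilon$. When $k$ is the domination number, the centers returned must therefore form a dominating set. Trying every $k$ gives the forbidden approximation.

(c) Given $s$ subsets of a universe of size $u$ and an integer $k\le s$, it is NP-hard to distinguish whether $k$ sets can cover everything or only a fraction $1-1/e+\varepsilon/2$ [10]. We may assume that $u$ is large. Let $N=u+s$. Create a node for each set and $N^5$ copies of each element. Join each set to the copies of its elements by edges of probability $q=N^{-4}$.

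Counting paths shows that those of length at least two contribute at most $2q/N$ to any connection probability involving a copy. Suppose the sets among the centers cover $z$ elements. Centers and set nodes contribute at most $2N$ to the sum of the connection probabilities, so this sum is at most $N(z+4)$. A full cover achieves at least $Nu$. $\square$

## 3 Connection profiles

In Sections 3.1 and 3.2 we fix $R$ and $\rho>0$ such that $\Pr(y\sim R)\ge\rho$ for every node $y$. We write $t=t_R$ and $\kappa=\kappa_R$, and call $\eta$ *small* if $0<\eta\le\rho/30$. By Theorem 2, for small $\eta$,

$$t(u,y)\le\eta^3\ \text{ and }\ t(y,v)\le\eta^3\quad\Longrightarrow\quad t(u,v)\le\eta. \tag{5}$$

Define the *ball* $B(v,\eta)=\{x:t(v,x)\le\eta\}$. For a node set $B$, let

$$\sigma(B)=\mathrm{Var}\big(\mathbb E[\kappa\mid\text{the edges touching }B]\big).$$

Consider the orthogonal expansion of $\kappa$ over subsets of edges. Then $\sigma(B)$ is the sum of the squared coefficients of the nonempty subsets all of whose edges touch $B$. Hence $\sigma$ is monotone. Since an edge has two ends,

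$$\sum_i\sigma(B_i)\le2\sigma(B)\quad\text{for disjoint }B_1,B_2,\ldots\subseteq B. \tag{6}$$

A single edge $e=xz$ has squared coefficient $p(e)t(x,z)^2/(1-p(e))$ if $p(e)<1$, and $t(x,z)=0$ if $p(e)=1$. Therefore

$$\sum_{e=xz\text{ touching }B}p(e)\,t(x,z)^2\le\sigma(B). \tag{7}$$

### 3.1 Connections force variance

Let $I$ be an increasing event that implies $y\sim z$. Let $\kappa'$ be the value of $\kappa$ after adding an edge $yz$. It is decreasing, equals $\kappa$ on $I$, and has mean $\mathbb E\kappa-t(y,z)$. Harris' inequality for $\mathbf 1_I$ and $\kappa'$ gives

$$\mathrm{Cov}(\mathbf 1_I,-\kappa)\ge\Pr(I)\,t(y,z). \tag{8}$$

The next lemma adds up many such events while controlling the variance of their sum.

**Lemma 1.** *Let $B$ contain $m\ge1$ nodes called sources. Let some nodes of $B$ and some edges touching $B$ be called targets. Suppose that each target is, or has as an end, a node $z$ with $t(y,z)\ge\xi>0$ for all sources $y$.*

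*For a component $X$ of the possible world induced on $B$, let $s(X)$ count its sources. Let $r(X)$ count its target nodes and the present target edges touching it. If the expected number of components with $1\le s(X),r(X)\le M$ is at least $\mu$, then*

$$\sigma(B)\ge\frac{\xi^2\mu^2}{1280\,m\log_2^4(2M)}.$$

*Proof.* There are powers of two $a,b$ such that the expected number of components with $a\le s<2a$ and $b\le r<2b$ is at least $\mu'=\mu/\log_2^2(2M)$. Independently mark each source with probability $1/(2a)$ and each target with probability $1/(2b)$.

Take a possible world $\omega'$ independent of $\omega$. Call one of its components in $B$ *marked* if it contains a marked node or touches a marked present edge. Let $Z$ consist of the nodes of the unmarked components, together with the unmarked edges that touch $B$ but no marked component. Given the marks, the event that $Z$ has a specified value does not depend on the states of the edges of $Z$. So the pairs $(Z,\omega'|_Z)$ and $(Z,\omega|_Z)$ have the same distribution.

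Let $N=\sum_Xs(X)r(X)$, where the components in $B$ and the counts are computed in $\omega|_Z$. A component of $\omega'$ is unmarked with probability $(1-\frac1{2a})^s(1-\frac1{2b})^r$. This is at least $1/16$ in the chosen range, and its product with $s^2r^2$ is always at most $(4/e)^4a^2b^2$. At most $m$ components contain a source. Thus

$$\mathbb EN\ge ab\mu'/16,\qquad\mathbb E\sum_Xs(X)^2r(X)^2\le5ma^2b^2 .$$

Given $Z$, the variable $N$ is a sum of indicators of increasing events, one for each pair of a source and a target. Events realized in different components have disjoint witnesses. The van den Berg–Kesten inequality therefore gives $\mathrm{Var}(N\mid Z)\le\mathbb E[\sum_Xs(X)^2r(X)^2\mid Z]$. Since $N$ depends only on edges touching $B$, (8) and Cauchy–Schwarz give

$$\xi\,\mathbb E[N\mid Z]\le\mathrm{Cov}(N,-\kappa\mid Z)\le\sqrt{\sigma(B)\,\mathrm{Var}(N\mid Z)}.$$

Averaging over $Z$ yields $\xi\mu'/16\le\sqrt{5m\,\sigma(B)}$. $\square$

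### 3.2 Covering the graph by twins

We want to show that every ball avoiding $R$ carries a noticeable variance. Applying Lemma 1 with all edges leaving the ball as targets would lose a power of $\log n$. Instead, an induction on the radius supplies a set of targets whose size does not depend on $n$.

Call a sequence $y_1,\dots,y_m\in B(v,\eta^{27})$ *scattered for $(v,\eta)$* if, for every $i$,

$$\Pr\big(y_i\sim\{y_1,\dots,y_{i-1}\}\text{ in }B(v,\eta)\big)\le\rho/2 .$$

**Lemma 2.** *There is an absolute constant $c\ge1$ with the following property. Let $\eta$ be small, and let $B=B(v,\eta)$ be disjoint from $R$ with $\sigma(B)<1$. Then every scattered sequence for $(v,\eta)$ has length $m\le\sigma(B)\eta^{-c}$.*

The one-term sequence $v$ is scattered. So the lemma implies that every ball of small radius $\eta$ avoiding $R$ has $\sigma\ge\eta^c$.

*Proof.* We use induction on the least $i\ge0$ with $\eta^{2^i}\le1/n$. By truncating the sequence, it suffices to treat $1\le m\le\eta^{-c}+1$. Let $L=\lceil(2/\rho)\ln(8/\rho)\rceil$, let $j$ be least with $2^j\ge3L$, and put

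$$\delta=\eta^{9\cdot3^j},\qquad B_0=B(v,\eta^9),\qquad B_1=B(v,\eta^3).$$

Form an auxiliary graph on $V$ by joining $x$ and $z$ whenever $t(x,z)\le\delta$. Let $\ell(x)$ be the distance from $B_0$ to $x$ in this graph. If $\ell(x)\le3L$, then $j$ rounds of (5) show that $t(x,x_0)\le\eta^9$ for some $x_0\in B_0$. Hence $x\in B_1$.

*Step 1: a small set that nodes reach locally.* We find $T\subseteq B$ with $|T|\le2\delta^{-246c}$ such that

$$\Pr\big(x\sim T\text{ in }B(x,\delta)\big)\ge\rho/2\quad\text{for all }x\in B_1. \tag{9}$$

If $\eta\le1/n$, take $T=B_1$.

Otherwise the lemma is available for the radii $\delta^3$ and $\delta^{243}$. Let $U$ be a maximal subset of $B_1$ whose members have pairwise $t>\delta^{81}$. By (5), the balls $B(u,\delta^3)$ with $u\in U$ lie in $B$, and the balls $B(u,\delta^{243})$ are disjoint. Each of the latter has $\sigma\ge\delta^{243c}$, so (6) gives $|U|\le2\delta^{-243c}$.

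For each $u\in U$ take a maximal scattered sequence for $(u,\delta^3)$. It has length at most $\delta^{-3c}$. Let $T$ be the union of these sequences. Every $x\in B_1$ lies in some $B(u,\delta^{81})$. By maximality, it is connected to $T$ in $B(u,\delta^3)$ with probability more than $\rho/2$. Finally, $B(u,\delta^3)\subseteq B(x,\delta)$ by (5). This proves (9).

*Step 2: the targets.* The sources are $y_1,\dots,y_m$. The targets are the nodes of $T\setminus B_0$, and the edges $xz$ that touch $B$, have an end outside $B_0$, and satisfy $t(x,z)>\delta$. By (5), $t(y,z)>\eta^{27}$ for every source $y$ and every $z\notin B_0$. So we may take $\xi=\eta^{27}$ in Lemma 1.

By (7), the expected number of present target edges is at most $\delta^{-2}$. Set $M=24\delta^{-246c}/\rho$, so that $M\ge m$. By Markov's inequality, with probability at least $1-\rho/8$ all components have $r(X)\le M$.

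*Step 3: a connection to $R$ meets a target.* Fix a source $y$, and let $X$ be its component in $B$. We claim that

$$\Pr(y\sim R,\ r(X)=0)\le\rho/8. \tag{10}$$

Let $V_h=\{x:\ell(x)\le3h\}$. For $1\le h\le L$, define

$$Y_h=\{x:\ell(x)=3h-1\},\qquad T_h=T\cap(V_h\setminus V_{h-1}).$$

Let $A_h$ be the event that $y$ is connected in $V_h$ to $Y_h$ but not to $T_h$.

Suppose that $y\sim R$ and $r(X)=0$. Follow a present path from $y$ to $R$ until its first node outside $B$. No edge of this portion is a target, so $\ell$ changes by at most one along each edge. The portion starts at $\ell=0$ and ends at $\ell>3L$. It therefore reaches each $Y_h$ before leaving $V_h$. The nodes of $T_h$ are targets, so all the events $A_1,\dots,A_L$ hold.

Now condition on the edges with both ends in $V_{h-1}$. This determines $A_1,\dots,A_{h-1}$ and leaves a product measure. For $x\in Y_h$, the ball $B(x,\delta)$ lies in $V_h\setminus V_{h-1}$. By (9), $x$ is still connected to $T_h$ in $V_h$ with probability at least $\rho/2$. Inequality (2), applied in the graph induced on $V_h$, bounds the conditional probability of $A_h$ by $1-\rho/2$. (If $Y_h$ is empty, $A_h$ is impossible.) Since $(1-\rho/2)^L\le\rho/8$, (10) follows.

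*Step 4: conclusion.* Each $y_i$ is the first source in its component $X$, and has $1\le r(X)\le M$, with probability at least $\rho-\rho/2-\rho/8-\rho/8=\rho/4$. So Lemma 1 applies with $\mu=m\rho/4$.

We have $3^j\le(6L)^2\le\eta^{-4}$, and hence $\log_2(2M)=O(c\,\eta^{-5})$ with an absolute implied constant. For an absolute $\alpha>0$, Lemma 1 gives

$$\sigma(B)\ge\alpha\,c^{-4}\eta^{76}\,m .$$

Since $\eta\le1/30$, this is at least $m\eta^c$ once $c\ge76$ is large enough that $30^{c-76}\ge c^4/\alpha$. $\square$

**Theorem 4.** *For small $\eta$, the set $V$ is covered by at most $5|R|\eta^{-3c}$ balls of radius $\eta$.*

*Proof.* Take a maximal set $U$ whose members have pairwise $t>\eta$. The balls $B(u,\eta)$ with $u\in U$ cover $V$, and the balls $B(u,\eta^3)$ are disjoint. At most $|R|$ of the latter meet $R$. Each of the others has $\sigma\ge\eta^{3c}$ by Lemma 2. By (6) and Theorem 1, these values sum to at most $4|R|$. $\square$

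### 3.3 From twins to profiles

Twins almost never join different components of $R$, but the events that they join one at all may be correlated with the rest of the graph in different ways. To control these correlations, we apply Theorem 4 to a growing sequence of sets.

**Theorem 5.** *There is an absolute constant $c_1$ with the following property. Let $0<\varepsilon\le1/2$, and suppose that $\Pr(y\sim R)\ge\varepsilon$ for every node $y$. Then $V$ can be partitioned into at most $|R|\,F(\varepsilon)$ classes, where $F(\varepsilon)=\exp(c_1\ln^2(1/\varepsilon))$, such that*

$$|\tau(v,a)-\tau(v',a)|\le\varepsilon$$

*for all $a\in R$ and all $v,v'$ in the same class.*

*Proof.* Let $J$ be the least even integer with $2^{-J}\le\varepsilon^2/32$, and let $\eta=\varepsilon/(64J^2)$. The results above apply with $\rho=\varepsilon$ to every superset of $R$, and $\eta$ is small.

*Step 1: the levels.* We build sets $R=R_0\subseteq R_0^+\subseteq R_1\subseteq\dots\subseteq R_J\subseteq R_J^+$, and write $t_j=t_{R_j}$.

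Given $R_j$, Theorem 4 provides a set $U_j$ of size $|R_j|\eta^{-O(1)}$ such that every node has $t_j\le\eta^{27}$ to some member of $U_j$. For $u\in U_j$, let $W_j(u)=\{v:t_j(u,v)\le\eta^9\}$. By (5), its members have pairwise $t_j\le\eta^3$.

Starting from $H=\emptyset$, add to $H$ a node $v\in W_j(u)$ with $\Pr(v\sim R_j,\ H\not\sim R_j)>\eta$, as long as one exists. Each addition raises $\Pr(H\sim R_j)$ by more than $\eta$. So the final set $H_j(u)$ has at most $1/\eta$ nodes. Put $R_j^+=R_j\cup\bigcup_{u\in U_j}H_j(u)$.

Next, starting from $R_{j+1}=R_j^+$, add to $R_{j+1}$ any node $v$ that violates

$$\mathrm{Cov}\big(\mathbf 1\{v\not\sim R_{j+1}\},\ \kappa_{R_j^+}\big)\le\eta^2, \tag{11}$$

until none is left. Let $r=|R_j^+|$, and let $h$ be the number of additions. By (1), Cauchy–Schwarz and Theorem 1,

$$h\eta^2\le\mathrm{Cov}(\kappa_{R_{j+1}},\kappa_{R_j^+})\le2\sqrt{r(r+h)},$$

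so $h\le8r/\eta^4$. Each level thus multiplies the size by $\eta^{-O(1)}$, and $|U_J|\le|R|\eta^{-O(J)}$.

Assign to each node $v$ some $u_J\in U_J$ with $t_J(v,u_J)\le\eta^{27}$. For $j<J$, choose $u_j\in U_j$, depending only on $u_J$, with $t_j(u_J,u_j)\le\eta^{27}$. Since $R_j\subseteq R_J$, we have $t_j\le t_J$. So (5) gives $v\in W_j(u_j)$ for all $j$. Write $H_j=H_j(u_j)$. These sets depend on $v$ only through $u_J$.

*Step 2: a connection as a chain of events.* Fix $v$ and $a\in R$. Put $H_{J+1}=\{v\}$, and define

$$\zeta_0=\{H_0\sim a\},\qquad\zeta_j=\{H_j\sim R_{j-1}\}\quad(1\le j\le J+1).$$

Call a possible world *regular* if the following hold for every $0\le j\le J$:

1. if $v\sim R_j$, then $H_j\sim R_j$;
2. all nodes of $H_j\cup\{v\}$ that are connected to $R_j$ lie in one component.

For each $j$, the first condition fails with probability at most $\eta$ by construction. So does the second, by a union bound over at most $\eta^{-2}$ pairs. A world is therefore irregular with probability at most $2(J+1)\eta\le J^2\eta$.

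Consider a regular world. If $v\sim R$, then $v\sim R_j$, and hence $v\sim H_j$, for all $j$. So $\zeta_1,\dots,\zeta_{J+1}$ hold. If moreover $v\sim a$, then $\zeta_0$ holds too.

Conversely, suppose that all the $\zeta_j$ hold. Then $v\sim R_J$. If $v\sim R_j$ with $j\ge1$, the node of $H_j$ witnessing $\zeta_j$ lies in the component of $v$ by condition 2, and so $v\sim R_{j-1}$. Thus $v\sim R_0$, and the same argument with $\zeta_0$ gives $v\sim a$. Consequently,

$$\big|\tau(v,a)-\Pr(\zeta_0\cap\dots\cap\zeta_{J+1})\big|\le J^2\eta,\qquad\Pr(\zeta_1\cap\dots\cap\zeta_J)\ge\varepsilon-J^2\eta. \tag{12}$$

*Step 3: distant events are almost independent.* Let $A$ be an event determined by $\zeta_0,\dots,\zeta_j$, and let $A'$ be determined by $\zeta_{j+2},\dots,\zeta_{J+1}$. We claim that

$$|\Pr(A\cap A')-\Pr(A)\Pr(A')|\le J\eta. \tag{13}$$

The event $A$ depends only on the partition of $R_j^+$ into components. Any edge insertion that changes this partition lowers $\kappa_{R_j^+}$ by one. Hence $\kappa_{R_j^+}\pm\mathbf 1_A$ are decreasing. Likewise $g\pm\mathbf 1_{A'}$ are decreasing for

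$$g=\sum_{i=j+2}^{J+1}\ \sum_{u\in H_i}\mathbf 1\{u\not\sim R_{i-1}\}.$$

By (3), the left side of (13) is at most $\mathrm{Cov}(\kappa_{R_j^+},g)$. For $i\ge j+2$, the difference $\kappa_{R_{i-2}^+}-\kappa_{R_j^+}$ is decreasing by (1). So Harris' inequality and (11) show that each term of $g$ contributes at most $\eta^2$. There are at most $J/\eta$ terms, which proves (13).

*Step 4: few parameters.* For $0\le j\le J$, define

$$\Lambda_j=\zeta_{j+1}^c\cap\dots\cap\zeta_J^c\cap\zeta_{J+1},\qquad x_j=\Pr(\zeta_0\cap\dots\cap\zeta_j),\qquad z_j=\Pr(\zeta_0\cap\dots\cap\zeta_j\cap\Lambda_j),$$

where $\Lambda_J=\zeta_{J+1}$. For $j\ge1$ we have $z_j+z_{j-1}=\Pr(\zeta_0\cap\dots\cap\zeta_{j-1}\cap\Lambda_j)$. By (13), this is within $J\eta$ of $x_{j-1}\Pr(\Lambda_j)$.

To bound $z_0$, apply (13) repeatedly to the $J/2$ events $\zeta_j$ with $j<J$ odd. Together with (12), this gives

$$z_0\le\prod_{j\text{ odd}}(1-\Pr(\zeta_j))+J^2\eta,\qquad\prod_{j\text{ odd}}\Pr(\zeta_j)\ge\varepsilon-2J^2\eta\ge\varepsilon/2.$$

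The two products multiply to at most $4^{-J/2}\le\varepsilon^2/32$. Hence $z_0\le\varepsilon/16+J^2\eta$.

Taking the alternating sum of the quantities $z_j+z_{j-1}$ and using (12), we obtain

$$\Big|\tau(v,a)-\sum_{j=1}^J(-1)^{J-j}x_{j-1}\Pr(\Lambda_j)\Big|\le3J^2\eta+\varepsilon/16\le\varepsilon/8 .$$

The numbers $x_{j-1}\in[0,1]$ depend only on $u_J$ and $a$, while the numbers $\Pr(\Lambda_j)$ depend only on $v$. Classify $v$ by $u_J$ and by the integers $\lfloor2J\Pr(\Lambda_j)/\varepsilon\rfloor$ for $1\le j\le J$. Within a class, the values $\tau(v,a)$ differ by at most $\varepsilon/4+\varepsilon/2$ for every $a$. The number of classes is at most

$$|U_J|\,(1+2J/\varepsilon)^J\le|R|\exp\big(O(\ln^2(1/\varepsilon))\big).\qquad\square$$

## 4 The clustering algorithm

The algorithm starts from a fractional choice of centers. By Theorem 5, the number of essentially different constraints is proportional to the size of its support. Sampling then produces a much smaller support, which in turn leaves fewer constraints. We repeat this until the support has size independent of $n$.

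Fix $0<\varepsilon\le1/2$. Let $\lambda_0=\lceil c_2\ln^2(1/\varepsilon)\rceil$, where the absolute constant $c_2$ is large enough that $\lambda_0\ge100$ and

$$F\big(\varepsilon/(16\lambda)\big)\le e^\lambda\quad\text{for all }\lambda\ge\lambda_0. \tag{14}$$

Let $\lambda_i=2^i\lambda_0$, and let $I\ge0$ be least with $e^{\lambda_I}\ge n$. Put $w_i=k\prod_{j=i+1}^I(1+3/\lambda_j)$, so that $k\le w_i\le2k$. In this section an oracle supplies values $\tilde\tau(u,v)$ within $\beta=\varepsilon/(32\lambda_I)$ of $\tau(u,v)$.

A *$q$-cover* is a vector $x\in[0,\infty)^V$ such that

$$\sum_{a:\ \tilde\tau(v,a)\ge q}x_a\ge1\quad\text{for every node }v.$$

Its *weight* is $\sum_ax_a$. Let $\mathrm{Rep}(x,\lambda)$ be a maximal set of nodes whose vectors $(\tilde\tau(v,a))_{a\in\operatorname{supp}x}$ are pairwise more than $\varepsilon/(8\lambda)$ apart in the maximum norm. It can be computed greedily.

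**Algorithm 1.**

1. By linear programming, find the largest value $q$ of $\tilde\tau$ for which there is a $q$-cover $x$ of weight at most $k$. If $q\le\varepsilon/2$, return any $k$-clustering.
2. For $i=I,I-1,\dots,1$, set $\lambda=\lambda_i$, $s=12\lambda^3$ and $W=\mathrm{Rep}(x,\lambda)$, and do the following.
   - (a) Independently round each number $s(1+1/\lambda)x_a$ up or down to an integer $N_a$ with the same mean. Set $x'=N/s$.
   - (b) For each $v\in W$ whose $q$-cover constraint is violated by $x'$, add 1 to $x'_a$ for some $a\in\operatorname{supp}x$ with $\tilde\tau(v,a)\ge q$.
   - (c) If $x'$ has weight more than $w_{i-1}$, go back to (a). Otherwise set $x\leftarrow x'$ and $q\leftarrow q-\varepsilon/(8\lambda)$.
3. Let $W=\mathrm{Rep}(x,\lambda_0)$. By greedy set cover, choose $S\subseteq\operatorname{supp}x$ such that every $v\in W$ has $\tilde\tau(v,a)\ge q$ for some $a\in S$.
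4. Use $S$ as the set of centers, and assign every other node to the center that maximizes $\tilde\tau$.

**Lemma 3.** *At the start of iteration $i$, and for $i=0$ at the start of step 3, the vector $x$ is a $q$-cover of weight at most $w_i$ with $|\operatorname{supp}x|\le ke^{\lambda_i}$. Moreover, $|W|\le ke^{2\lambda_i}$. In iteration $i$, each attempt succeeds with probability at least $1/(\lambda_i+3)$.*

*Proof.* The claims about $x$ hold for $i=I$. Assume them for $i$, and write $\lambda=\lambda_i$.

The threshold $q$ decreases by at most $\varepsilon/(8\lambda_0)$ in total. So every node is connected to $\operatorname{supp}x$ with probability at least $q-\beta\ge\varepsilon/4$. Apply Theorem 5 with $R=\operatorname{supp}x$ and accuracy $\varepsilon/(16\lambda)$. Since $2\beta\le\varepsilon/(16\lambda)$, each class contains at most one node of $W$. By (14), $|W|\le ke^{2\lambda}$.

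Now let $i\ge1$. For $v\in W$, the sum of the $N_a$ in its constraint has mean at least $s(1+1/\lambda)$. By the Chernoff bound, it falls below $s$ with probability at most $\exp(-s/(2\lambda(\lambda+1)))\le e^{-3\lambda}$. The expected weight of $x'$ after step (b) is therefore at most

$$(1+1/\lambda)w_i+ke^{-\lambda}\le(1+2/\lambda)w_i.$$

By Markov's inequality, the weight is at most $w_{i-1}=(1+3/\lambda)w_i$ with probability at least $1/(\lambda+3)$.

The nonzero entries of an accepted $x'$ are at least $1/s$. So its support has size at most $2ks\le ke^{\lambda/2}=ke^{\lambda_{i-1}}$. Finally, $x'$ satisfies the constraints of $W$ at threshold $q$, and its support is contained in that of $x$. On this support, the vector of every node is within $\varepsilon/(8\lambda)$ of that of a member of $W$. Hence $x'$ is a $(q-\varepsilon/(8\lambda))$-cover. $\square$

**Theorem 6.** *Algorithm 1 runs in expected polynomial time and returns a clustering with $O(k\log^2(1/\varepsilon))$ centers and $\text{min-prob}\ge p_{\rm opt}(k)-\varepsilon$.*

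*Proof.* Let $q_0$ be the threshold found in step 1. The indicator vector of an optimal set of centers shows that $q_0\ge p_{\rm opt}(k)-\beta$. If $q_0\le\varepsilon/2$, then $p_{\rm opt}(k)\le\varepsilon$, and any clustering will do.

Otherwise, in step 3 the vector $x$ is a fractional cover of $W$ of weight at most $2k$. So each greedy choice covers at least a fraction $1/(2k)$ of the uncovered part of $W$. After $4k\lambda_0$ choices at most $k$ nodes of $W$ remain, and thus $|S|\le4k\lambda_0+k$.

Passing from $W$ to all nodes costs a further $\varepsilon/(8\lambda_0)$, and passing from $\tilde\tau$ to $\tau$ costs $\beta$. Therefore

$$\text{min-prob}\ge q_0-\beta-\sum_{i\ge0}\frac{\varepsilon}{8\lambda_i}\ge q_0-\varepsilon/2\ge p_{\rm opt}(k)-\varepsilon.\qquad\square$$

## 5 Implementing the oracle

Only additive accuracy is needed, so plain sampling suffices. Let $\tilde\tau(u,v)$ be the fraction of sampled possible worlds in which $u\sim v$. By Hoeffding's inequality, $O(\beta^{-2}\log n)$ samples make all estimates accurate within $\beta$ with probability at least $1-1/(2n)$. Here $\beta^{-1}=O\big(\varepsilon^{-1}(\log n+\log^2(1/\varepsilon))\big)$.

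Allow $O(\lambda_i\log n)$ attempts in iteration $i$, and return an arbitrary $k$-clustering if they all fail. When the estimates are accurate, Lemma 3 shows that this happens in some iteration with probability at most $1/(2n)$. We obtain our main result.

**Theorem 7.** *There is a randomized algorithm that, given an undirected uncertain graph, an integer $k$ and $0<\varepsilon\le1/2$, runs in time polynomial in the input size and $1/\varepsilon$. With probability at least $1-1/n$, it returns a clustering with $O(k\log^2(1/\varepsilon))$ centers and*

$$\text{min-prob}\ \ge\ p_{\rm opt}(k)-\varepsilon .$$

A multiplicative guarantee follows when $p_{\rm opt}(k)>0$. Given $0<\gamma\le1/2$, try $\varepsilon=1/2,1/4,\dots$, with geometrically decreasing failure probabilities, until the threshold in step 1 satisfies $\gamma q_0\ge2\varepsilon$. This happens for some $\varepsilon\ge\gamma p_{\rm opt}(k)/6$. Since $p_{\rm opt}(k)\le q_0+\beta$, the clustering then has value at least $q_0-\varepsilon/2\ge(1-\gamma)p_{\rm opt}(k)$. It uses $O\big(k\log^2\frac1{\gamma p_{\rm opt}(k)}\big)$ centers, and the time is polynomial in the input size and $1/(\gamma p_{\rm opt}(k))$.

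## 6 Conclusions

With exactly $k$ centers, the squaring in the guarantee of [6] cannot be avoided. With a constant factor more centers it disappears, up to any fixed additive error. This separates uncertain graphs from general metric spaces. The reason is that a set of nodes that every node can reach with constant probability distinguishes only linearly many connection profiles.

Two gaps remain. First, the best factor in the number of centers lies between $\log(1/\varepsilon)$ and $\log^2(1/\varepsilon)$. A bound of $|R|\,\varepsilon^{-O(1)}$ in Theorem 5 would close this gap with the same algorithm. Second, our constants are large and we have made no attempt to optimize them, so the algorithm as analyzed is not a practical one. It would also be interesting to know whether Theorem 5 holds without the assumption that every node reaches $R$ with probability at least $\varepsilon$.
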